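# Quantum Computation of Global Minima: The Optimal Trade-off between Qubits and Function Evaluations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grover search locates the global minimum on a mesh of $N=2^n$ points with $O(\sqrt N)$ function evaluations and $n$ qubits, and classical pivot points have been used to make do with a smaller register. We determine the best that any such quantum-classical combination can achieve. On landscapes where the optimal classical cost is $N^\alpha$, $0<\alpha\le1$, a machine with $q$ qubits needs $\Theta(N^{\alpha/2}+N^\alpha2^{-q\alpha/(1+\alpha)})$ evaluations. Earlier hybrid schemes gain a factor $2^{q\alpha/2}$ in place of $2^{q\alpha/(1+\alpha)}$. The full quadratic speedup is reached with $(1+\alpha)n/2+O(1)$ qubits and not with fewer. We also give the optimal cost for more general landscapes and for a bounded classical table of pivots. The lower bounds hold even if the oracle returns all derivatives.

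---

Predicting the structure of a cluster, a crystal or a biomolecule requires the lowest point of a surface with very many local minima [1]. Classical methods such as the pivot method [2] save work by concentrating their probes where the function is already known to be low. Quantum search saves work by probing many points in superposition. Since qubits are scarce, one would like to know how far the two savings can be combined on a machine of a given size.

Grover's algorithm [3] with an adaptive threshold finds the least of $N$ values in $O(\sqrt N)$ evaluations [4,5], and this speedup is optimal on Hölder classes [6]. Zhu, Huang and Kais [7] simulated the method on test functions and Lennard-Jones clusters. They also coupled it to the pivot method, which lowered the number of qubits but not the number of rotations, and came without a convergence guarantee. Quantum backtracking and branch-and-bound [8–10] later reduced the cost to the square root of the size of the pruned search tree, times a polynomial in its depth. Alexandru et al. [11] applied this to Lipschitz functions. These algorithms keep the full address of a mesh point in the register.

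For smaller machines, Dunjko, Ge and Cirac [12] and Rennela et al. [13] descend the tree classically and hand over a subtree once it fits in the register. The qubit complexity of continuous problems was studied in Refs. [14,15] with probe points fixed before the run, and Ref. [15] raised the question of a trade-off between queries and qubits.

In this paper we find the optimal trade-off for global minimization when the probe points may be chosen adaptively. Handing over one subtree at a time turns out to be polynomially suboptimal. The optimal algorithm searches many shallower subtrees in one superposition.

We first specify the landscapes. Let $f:[0,1]^d\to\mathbb R$ have minimum $f^*$. Bisect the cube repeatedly, cycling through the coordinates. After $k$ bisections there are $2^k$ *cells of level $k$*, labelled by strings of $k$ bits. Write $x_v$ for the centre of a cell $v$. Fix $s>0$ and put $\delta_k=2^{-sk/d}$. We assume the following.

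**(A)** Some minimizer $x^*$ satisfies $f(x)-f^*\le\|x-x^*\|_\infty^s$ for all $x$.

**(B)** For $0\le k\le n$, at most $A\nu_k$ cells of level $k$ have $f(x_v)\le f^*+2\delta_k$.

Here $A\ge1$, and the *profile* $(\nu_k)$ is any sequence with $\nu_0=1$ and $\nu_k\le\nu_{k+1}\le2\nu_k$. We call it *geometric* if $\nu_l\le\Gamma2^{-\gamma(k-l)}\nu_k$ for all $l\le k$, with fixed $\Gamma,\gamma>0$. Such counts of near-optimal cells are the standard measure of difficulty in classical global optimization [16,17].

By (A), a cell of level $k$ containing $x^*$ has $f(x_v)\le f^*+\delta_k$. Thus $\delta_n$ is the accuracy guaranteed by the mesh of $N=2^n$ centres. The task is to output, with probability at least $2/3$, a point with $f(x)\le f^*+2\delta_n$. The algorithm is given $s$, $A$ and the profile.

The machine is that of Ref. [7], a quantum register under classical control. Before each oracle call the controller selects a *probe set* of at most $Q=2^q$ points, using everything measured so far. Each basis state addresses at most one of these points. Our algorithm uses two kinds of call. One flips a flag qubit if $f$ at the addressed point is at most a threshold attached to that point. The other evaluates $f$ classically at a single point. As in Ref. [7], the internal workspace of the oracle is not counted.

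We also measure the table that tells the oracle where the probes are. A *table of $b$ bits* means that all probe sets come from a family of at most $2^b$ sets, fixed independently of $f$. One mesh point already takes $n$ bits, so we assume $12(n+1)\le b\le\infty$. Define

$$
\Phi=\min_{0\le l\le n}\Big[\nu_l+\sqrt{\nu_nB_l}\Big],\qquad B_l=1+\frac{\nu_l}{b}+\frac{\nu_l\,2^{n-l}}{Q}. \tag{1}
$$

The term $\nu_l$ is the cost of pruning classically to level $l$. The number $B_l$ counts the register loads needed to cover what survives.

**Theorem.**

*(i) For a geometric profile, the task can be solved with $q$ qubits, a table of $b$ bits and $O(\Phi)$ calls. The constant depends only on $A$, $\Gamma$, $\gamma$ and an upper bound on $s/d$. For an arbitrary profile, $O(n^4\Phi)$ calls suffice.*

*(ii) Let the profile be arbitrary, and let $A$ and $\nu_n$ exceed constants depending on $d$ and $s$. Every algorithm with probe sets of size at most $Q$ and a table of $b$ bits needs $\Omega(\Phi)$ calls in the worst case, with a constant depending only on $d$ and $s$. This holds even with unlimited quantum memory, with an oracle that reveals $f$ and all its derivatives, and for $C^\infty$ functions whose partial derivatives of order at most $s$ are bounded by 1.*

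The proof is in the Appendix. For the profile $\nu_k=2^{\alpha k}$ with fixed $0<\alpha\le1$, the optimal number of calls is

$$
T=\Theta\!\left(N^{\alpha/2}+\frac{N^\alpha}{Q^{\alpha/(1+\alpha)}}+\frac{N^\alpha}{\sqrt{Q^\alpha b^{1-\alpha}}}\right). \tag{2}
$$

The last term can be dropped once $b\ge Q^{\alpha/(1+\alpha)}$. The following table compares the resulting cost with that of the earlier methods on the same class.

| Method | Qubits | Calls |
|---|---|---|
| Classical pruning | $0$ | $\Theta(N^\alpha)$ |
| Grover search on the mesh [4,5,7] | about $n$ | $O(N^{1/2})$ |
| Quantum branch-and-bound [9–11] | at least $n$ | $N^{\alpha/2}\,\mathrm{poly}(n)$ |
| One subtree at a time [13] | $q\le n$ | $N^\alpha Q^{-\alpha/2}\,\mathrm{poly}(n)$ |
| This work | $q\le(1+\alpha)n/2$ | $\Theta(N^\alpha Q^{-\alpha/(1+\alpha)})$ |

Plain Grover search on blocks of $Q$ probes around the pivots costs $\nu_l+\nu_l2^{n-l}/\sqrt Q$. Its minimum over $l$ is again of order $N^\alpha Q^{-\alpha/2}$.

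At $\alpha=1$ and $Q=N$, Eq. (2) is the familiar $\sqrt N$. For every $\alpha<1$ it improves on Ref. [7] in evaluations and qubits at once. It also multiplies the exponent of the earlier hybrid speedup by $2/(1+\alpha)$.

The algorithm runs as follows.

*Step (1):* Prune classically down to a level $l$ that attains the minimum in Eq. (1) up to a constant. The surviving cells are the pivots.

*Step (2):* Divide the pivots into $O(B_l)$ batches, each of which fits in the register together with its descendants.

*Step (3):* Given a batch and a threshold, join its pivots under one root and set up a weighted quantum walk on the resulting tree.

*Step (4):* Screen each batch with walks of doubling length. If a batch survives, run the walk for a random number of steps and measure a cell.

*Step (5):* Update the threshold with the measured value, deepen the tree by one level, and repeat until level $n$.

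The exponent in Eq. (2) has a simple origin. With $j$ levels left to the quantum machine, the register holds about $m=Q/2^j$ pivots. The walk reaches only about $m2^{\alpha j}$ of their descendants. The total cost is therefore

$$
N^\alpha\big(2^{-\alpha j}+m^{-1/2}2^{-\alpha j/2}\big).
$$

The earlier choice is $m=1$. The two terms balance at $m=2^{\alpha j}$, so a fraction $\alpha/(1+\alpha)$ of the qubits should index pivots.

After rescaling, condition (A) holds with $s=1$ for Lipschitz functions. It holds with $s=2$ for the Goldstein-Price and Shubert functions. It also holds with $s=2$ for a Lennard-Jones energy cut off from above, on a box that has a minimizer in its interior. The cutoff only affects high energies, and (A) then follows from Taylor's theorem at the minimizer. We make no claim about the profile of Lennard-Jones clusters. For a fixed function with nondegenerate minima the counts in (B) eventually stop growing, and Eq. (2) concerns the range of scales over which they grow.

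The shape of the profile matters. Take $\nu_k=\min(2^k,\nu)$ with $\nu\le N$, and $b=\infty$. Then Eq. (1) is of order $\min\{\nu,\sqrt{\nu(1+N/Q)}\}$. On this class, a machine with fewer than $n-\log_2\nu$ qubits gains only a constant factor over a classical one.

The usual optimality proof for Grover search [18] gives only the first term of Eq. (2). The other terms come from a constraint on the controller. It must place the optimal cell in many of its probe sets, and it can do so only by learning the landscape classically. Since the lower bound allows derivatives, adding Jordan's gradient algorithm [19], as suggested in Ref. [7], cannot improve the worst-case order in fixed dimension.

In summary, we have determined the number of evaluations needed for global minimization for every register size and table size. The bounds match up to a constant for geometric profiles, and up to a power of $\log N$ for all nondecreasing profiles. The sharp trade-off for profiles that rise and then fall remains open.

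These are counts of oracle calls, and we have not optimized the constants. Each quantum call reads the table in superposition. The gain from batching is therefore a gain in time when table lookups are cheap compared with evaluating $f$. If each call instead costs time proportional to $b$, Eq. (2) shows that the smallest table is best. In that regime it shows that the rule of one subtree at a time is optimal up to powers of $\log N$.

## APPENDIX

Steps (1)–(5) prove part (i), Steps (6)–(10) prove part (ii), and Step (11) derives Eq. (2).

The walk is the electric-network walk of Belovs [20], used on trees by Montanaro [8]. Its analysis through potentials, and the use of the flow state to find a marked vertex, follow Jarret and Wan [21] and Piddock [22]. The lower bound builds on the hybrid argument [18] and on the relation between queries, degree and influence [23,24].

***Step (1): Pivots.*** Let $l$ attain the minimum in Eq. (1), and put $l_0=\min\{n,\max(0,n-q+4)\}$. If $l<l_0$, then $\nu_{l_0}\le2^{l_0-l}\nu_l\le16B_l$. Hence

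$$
B_{l_0}\le1+2\nu_{l_0}\le33B_l,\qquad \nu_{l_0}\le4\sqrt{\nu_nB_l}.
$$

At the price of a constant factor we may therefore assume $l\ge l_0$.

Let $P_0$ consist of the whole cube, and evaluate its centre. For $h=1,\dots,l$, evaluate the centres of all children of cells in $P_{h-1}$. Let $P_h$ consist of the children whose value is within $\delta_h$ of the lowest of these values.

Fix a nested chain of cells containing $x^*$. By (A) and induction, its member of level $h$ lies in $P_h$. The lowest value at level $h$ is thus at most $f^*+\delta_h$, and (B) gives $|P_h|\le A\nu_h$. The cost is $O(\sum_{h\le l}\nu_h)=O(\nu_l)$. If $l=n$ we are done. Otherwise put $m=2^{q-4-(n-l)}\ge1$.

***Step (2): Batches.*** Read $P_l$ in lexicographic order and fill batches greedily. Close a batch when it has $m$ pivots, or when the next pivot would give its labels more than $b/3$ distinct prefixes.

A batch closed for the second reason has more than $b/3-(n+1)$ prefixes. Those it shares with earlier batches are prefixes of its first pivot. It therefore has at least $b/3-2(n+1)\ge b/6$ new ones. All prefixes belong to $P_0\cup\dots\cup P_l$, so the number of batches satisfies

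$$
B\le1+\frac{|P_l|}{m}+\frac6b\sum_{h\le l}|P_h|=O(B_l),\qquad B\le A\nu_l. \tag{3}
$$

The probe set of a batch consists of the centres of its pivots and of their descendants down to level $n$. It has fewer than $2m2^{n-l}\le Q$ points. A tree of prefixes is encoded by two bits per vertex in preorder. Including the single centres used classically, there are at most $2^{2b/3}+2^{n+1}\le2^b$ possible probe sets.

***Step (3): The walk.*** Fix a batch, a level $k$ with $l<k\le n$, a threshold $\theta$ and an integer $i\ge0$. Form a tree with a new root $r$, the pivots as its children, and all their descendants down to level $k$. Attach a dangling *entry edge* $\mathrm{in}$ to $r$, and a dangling *exit edge* to each cell of level $k$.

A cell $v$ of level $h$ is *live* if $f(x_v)\le\theta+\delta_h$. The root is always live. A vertex is *reached* if all its proper ancestors in this tree are live. Let $M$ be the set of reached live cells of level $k$.

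Give the entry edge weight 1 and each exit edge weight $2^{-i}$. Give an edge entering a cell of level $h$ the weight

$$
w_h=Z_i\sqrt{g_h/\nu_h},\qquad g_h=\min(1,2^{k-h-i}),\qquad Z_i=\sum_{h=l}^k\sqrt{g_h\nu_h}.
$$

Let $W$ be the total weight of the edges entering reached cells.

The basis states of the register are the edges. For a live vertex $u$ put $\psi_u=\sum_{e\ni u}\sqrt{w_e}\,|e\rangle$. For any other vertex keep only the term of the edge from its parent. Let $\Pi_0$ and $\Pi_1$ project onto the span of the $\psi_u$ at even and at odd distance from $r$, respectively. Set

$$
U=(2\Pi_1-I)(2\Pi_0-I).
$$

An edge has at most one endpoint of each parity, and the corresponding reflection preserves that endpoint. So each reflection is performed by computing whether the endpoint is live, applying a unitary independent of $f$, and uncomputing. Thus $U$ and controlled-$U$ cost four calls each.

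There are at most $3m2^{k-l}<2^{q-2}$ edges, which leaves one flag qubit and one control qubit. The edges occurring in the $\psi_u$ of reached vertices span an invariant subspace. Hence a walk started at $|\mathrm{in}\rangle$ can be found on an exit edge only if its cell lies in $M$.

**Lemma.** *Let $\varphi$ be the projection of $|\mathrm{in}\rangle$ onto the fixed space of $U$. There is a vector $a$ with*

$$
(I-U)a=2(|\mathrm{in}\rangle-\varphi),\qquad\|a\|^2\le2+W. \tag{4}
$$

*If $M=\emptyset$, then $\varphi=0$. If $|M|\ge2^i$, then $\|\varphi\|^2\ge1/3$. If $2^i\le|M|<2^{i+1}$, the part of $\varphi$ on the exit edges has squared norm at least $1/18$.*

*Proof.* View the reached vertices, with the entry edge and the exit edges of $M$, as an electric network with conductances $w_e$. Hold the free end of the entry edge at potential 1 and the free ends of the exit edges at 0. Let $p_u\in[0,1]$ be the potentials and $J\le1$ the total current. If $M=\emptyset$, then $p_u\equiv1$ and $J=0$. Summing over reached vertices, define

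$$
a=\sum_{u\text{ even}}p_u\psi_u,\qquad a'=\sum_{u\text{ odd}}p_u\psi_u,\qquad\varphi=|\mathrm{in}\rangle-a+a'.
$$

Let $e$ be an edge of the network at $u$ whose other end has potential $p'$. The coefficient of $\varphi$ on $e$ is $\pm\sqrt{w_e}(p_u-p')$, with a sign that depends only on the parity of $u$. Kirchhoff's law gives $\langle\psi_u|\varphi\rangle=0$ for every $u$, so $U\varphi=\varphi$.

Applying $\Pi_1$ to the definition of $\varphi$ gives $\Pi_1a=a'$. Hence $Ua=2a'-a$, which is the identity in Eq. (4). The range of $I-U$ is orthogonal to the fixed space, so $\varphi$ is the stated projection.

The quantity $\|\varphi\|^2$ is the dissipated power, which equals $J$. In $\|a\|^2$, the entry edge contributes at most 1, the inner edges at most $W$, and the exit edges at most $\|\varphi\|^2\le1$. This proves Eq. (4).

Now let $|M|\ge2^i$, and send a unit flow that is divided equally among the exits. At level $h$ the flows sum to 1, and each is at most $\min(1,2^{k-h}/|M|)\le g_h$. The energy of this flow is at most

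$$
1+\sum_h\frac{g_h}{w_h}+\frac{2^i}{|M|}\le3.
$$

The electric flow has the least energy among unit flows, so $J\ge1/3$. The exit currents sum to $J$. By Cauchy–Schwarz they dissipate at least $2^iJ^2/|M|$, which is at least $1/18$ when $|M|<2^{i+1}$. ∎

***Step (4): Screening and extraction.*** Call $\theta$ *correct* if $f^*\le\theta\le f^*+\delta_k$, and assume this throughout the step. The chain of $x^*$ is then live, so some batch has $M\ne\emptyset$. By (B), at most $A\nu_h$ cells of level $h$ are live. Over all batches together, at most $2A\nu_h$ are reached. Therefore

$$
\sum_{\text{batches}}W\le2AZ_i^2,\qquad|M|\le A\nu_k. \tag{5}
$$

*Extraction* is the following procedure. For each $i=0,\dots,\lfloor\log_2(A\nu_k)\rfloor$, put $\tau_i=\lceil10\sqrt{2+2AZ_i^2}\,\rceil$. Draw $t$ uniformly from $\{0,\dots,\tau_i-1\}$ and measure $U^t|\mathrm{in}\rangle$. By Eq. (4),

$$
\Big\|\frac1{\tau_i}\sum_{t<\tau_i}U^t|\mathrm{in}\rangle-\varphi\Big\|=\frac{\|(I-U^{\tau_i})a\|}{2\tau_i}\le\frac1{10}.
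$$

If $M\ne\emptyset$, consider $i=\lfloor\log_2|M|\rfloor$. By the Lemma and convexity of the squared norm, an exit edge is observed with probability at least $(18^{-1/2}-1/10)^2>1/60$.

Extraction costs $O(E)$ calls, where $E=\sum_i\tau_i$. Since $\sum_{i\ge0}\sqrt{g_h}\le k-h+4$, we have

$$
\sum_iZ_i\le\sum_{h\le k}(k-h+4)\sqrt{\nu_h}=O(\sqrt{\nu_k}),\qquad E=O(\sqrt{\nu_k}). \tag{6}
$$

This is too expensive to spend on every batch, and the weights $W$ of the individual batches are unknown. We therefore screen each batch first.

*Screening* uses $i=0$ and starts from $|\mathrm{in}\rangle$. It has rounds $\tau=1,2,4,\dots$, up to the first power of two that is at least $E$. Each round performs five Hadamard tests of $U^t$, with independent $t$ uniform in $\{0,\dots,\tau-1\}$. A passed test applies $(I+U^t)/2$, and the register is not reset. The batch is dropped at the first failed test. If all tests are passed, we run extraction.

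If $M\ne\emptyset$, the component $\varphi$ passes every test. So the batch survives with probability at least $1/3$.

If $M=\emptyset$, expand $|\mathrm{in}\rangle$ in orthonormal eigenvectors of $U$, with nonzero coefficients $c_j$ and eigenvalues $e^{\mathrm i\eta_j}$. Put $\sigma_j=|\sin(\eta_j/2)|$. Equation (4) gives $\sum_j|c_j|^2/\sigma_j^2\le2+W$. The $j$th eigenvector passes a test with probability

$$
\frac12+\frac1{2\tau}\sum_{t<\tau}\cos t\eta_j\le\frac12+\frac1{2\tau\sigma_j}.
$$

This is at most $3/4$ once $\tau\ge2/\sigma_j$. Since $(3/4)^5<1/4$, the eigenvector survives through round $\tau$ with probability at most $4/(\tau\sigma_j)^2$. The tests are diagonal in this basis, so the batch survives with probability at most $4(2+W)/\tau^2$. The next round, or the extraction after the last round, costs $O(\tau)$. The expected cost of an empty batch is thus

$$
O\Big(1+\sum_{\tau=1,2,4,\dots}\tau\min\{1,4(2+W)/\tau^2\}\Big)=O(\sqrt{2+W}).
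$$

A *scan* treats the batches in turn and stops when an exit edge is observed. Each nonempty batch costs $O(E)$ and stops the scan with probability at least $1/180$. The expected number of nonempty batches visited is therefore at most 180. By Cauchy–Schwarz and Eqs. (3), (5) and (6), the expected cost of a scan is

$$
O\big(B+\sqrt B\,Z_0+E\big)=O\big(\sqrt{\nu_kB_l}\big). \tag{7}
$$

Abort every scan at 360 times this bound, whether or not its threshold is correct. By Markov's inequality, a scan with a correct threshold still succeeds with probability at least $1/360$. It then returns a centre of value at most $\theta+\delta_k\le f^*+2\delta_k$.

***Step (5): The threshold.*** Proceed through $k=l+1,\dots,n$. Suppose the best value $y$ found so far satisfies $y\le f^*+2\delta_{k-1}$, as it does after Step (1). Then one of the thresholds $y-j\delta_k$, with $j$ an integer between 0 and $2^{1+s/d}$, is correct.

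Run $360(n-k+2)$ scans for each of these thresholds. Evaluate the returned centres and keep the best point. Its value is at most $f^*+2\delta_k$, except with probability $e^{-(n-k+2)}$. These failure probabilities sum to less than $1/3$. The total cost is

$$
O(\nu_l)+\sum_{k\le n}(n-k+2)\,O\big(\sqrt{\nu_kB_l}\big)=O(\Phi).
$$

Geometric growth was used only to bound sums over levels. Without it, Step (1) and the first bound in Eq. (3) lose a factor $O(n)$. Equations (6) and (7) then lose $O(n^2)$, and the last sum loses another $O(n^2)$. This proves part (i).

***Step (6): Hard landscapes.*** From now on, constants depend only on $d$ and $s$. Let $c>0$ be small, as specified below. Choose an integer $\kappa\ge1$ with $c\,2^{\kappa s/d}>2$. Put $K=n-\kappa$ and $t_k=2^{\lfloor\log_2\nu_k\rfloor}$. Since $\nu_n$ is large, $K\ge1$ and $t_K\ge12$.

Build a random tree of cells $\mathcal T_0,\dots,\mathcal T_K$, starting from the whole cube. If $t_{k+1}=2t_k$, keep both children of each cell in $\mathcal T_k$. Otherwise $t_{k+1}=t_k$, and we keep one child of each cell, independently and uniformly. Then $|\mathcal T_k|=t_k$.

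Given the levels up to $l$, the subtrees $Y_v$ below the cells $v\in\mathcal T_l$ are independent and have equally many leaves. A uniform leaf of the random subtree $Y_v$ is uniform among all $2^{K-l}$ cells of level $K$ inside $v$.

Write $\lambda v$ for the concentric dilate of a box $v$ by the factor $\lambda$. By rescaling one fixed smooth function, choose $\chi_v$ with values in $[0,1]$, equal to 1 on $2v$, and compactly supported in the interior of $3v$. For $z\in\mathcal T_K$ define

$$
f_0=c\sum_{k=0}^K\delta_k\prod_{v\in\mathcal T_k}(1-\chi_v),\qquad f_z=f_0-c\,\delta_K\,\chi_{z/3}.
$$

We have $f_0\ge0$, and $f_0=0$ on the leaves. So $f_z$ has minimum $f^*=-c\delta_K$, attained at $x_z$. It agrees with $f_0$ near every point outside the interior of $z$.

*Condition (A).* Put $\rho=\|x-x_z\|_\infty$. The sides of a cell of level $k$ exceed $2^{-k/d}/2$. Hence the $k$th product vanishes at $x$ unless $2^{-k/d}<4\rho$. Likewise $\chi_{z/3}(x)=1$ unless $2^{-K/d}<6\rho$. Therefore

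$$
f_z(x)-f^*\le c\,(6\rho)^s\Big[1+\frac1{1-2^{-s/d}}\Big],
$$

which is at most $\rho^s$ for small $c$.

*Derivatives.* If $v'$ lies at least $d$ levels below $v$, then $3v'\subset2v$. So at most $d$ of the products are nonconstant near any point, and each has at most $3^d$ nontrivial factors there. A derivative of order $p\le s$ of the $k$th term is $O(c\,\delta_k2^{pk/d})=O(c)$. The same bound holds for the last term of $f_z$, and $|f_z|=O(c)$. For small $c$, all derivatives of order at most $s$ are thus bounded by 1.

*Condition (B).* Let $\kappa\le k\le n$. Outside the boxes $3v$ with $v\in\mathcal T_{k-\kappa}$, we have $f_z\ge c\,\delta_{k-\kappa}>2\delta_k>f^*+2\delta_k$. These boxes contain at most $3^d2^\kappa\nu_k$ centres of level $k$. Levels below $\kappa$ have fewer than $2^\kappa$ cells. So (B) holds for $A\ge3^d2^\kappa$.

Finally, $f^*+2\delta_n<0$. A successful algorithm must therefore output an interior point of $z$.

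***Step (7): The optimal cell must be probed often.*** Take a successful algorithm and pad it with idle calls to exactly $T\ge1$ calls. Make it unitary by writing its coins, measurement results and output into a *record*, whose entries are afterwards used only as controls. The probe set $S_j$ of call $j$ is a function of the earlier entries.

The call is a direct sum, over records and addresses, of unitaries on the remaining registers. Each of them depends on $f$ only through its germ at the addressed point. Only finitely many functions occur here, so exact function values cause no difficulty.

Say that a set *hits* a cell of level $K$ if it contains an interior point of that cell. Let $X_z$ be the number of $j$ for which $S_j$ hits $z$, and put $H=t_K/(48T)$. We claim that

$$
\Pr[X_z>H]\ge\frac16, \tag{8}
$$

where the algorithm is run on $f_0$ and $z$ is an independent uniform leaf of the tree.

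Fix the tree and $z$. Define a *truncated run* that uses $f_z$ in the first $\lfloor H\rfloor$ calls whose probe sets hit $z$, and $f_0$ in all other calls. This rule is controlled by the record. On every final record with $X_z\le H$, the truncated run has the same component as the run on $f_z$. So the event

$$
\mathcal E_z=\{X_z>H\ \text{ or the output is interior to }z\}
$$

has probability at least $2/3$ in the truncated run.

Let $\Psi'$ be the final state of the truncated run and $\Psi$ that of the run on $f_0$. Telescoping gives $\Psi'-\Psi=\sum_j\Delta_j$. Here $\Delta_j$ follows the run on $f_0$ before call $j$, applies the difference of the two calls, and follows the truncated run afterwards. Thus $\|\Delta_j\|^2\le4\pi_j(z)$, where $\pi_j(z)$ is the probability that call $j$ of the run on $f_0$ addresses the interior of $z$.

On a given final record, $\Delta_j$ vanishes unless $j$ is one of the first $\lfloor H\rfloor$ calls of that record to hit $z$. Different records are orthogonal. Applying Cauchy–Schwarz on each record gives

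$$
\|\Psi'-\Psi\|^2\le H\sum_j\|\Delta_j\|^2\le4H\sum_j\pi_j(z).
$$

It follows that $2/3\le2\Pr_{f_0}[\mathcal E_z]+8H\sum_j\pi_j(z)$. The interiors of the leaves are disjoint, so averaging over $z$ yields

$$
\frac23\le2\Pr[X_z>H]+\frac2{t_K}+\frac{8HT}{t_K}\le2\Pr[X_z>H]+\frac13.
$$

This proves Eq. (8) for every tree. Since $X_z\le T$, we have $T>H$, and hence

$$
T=\Omega(\sqrt{\nu_n}). \tag{9}
$$

***Step (8): The record depends little on a typical subtree.*** Fix $l\le K$ and condition on $\mathcal T_0,\dots,\mathcal T_l$. The germ of $f_0$ at $x$ depends only on those $Y_v$ for which $x$ is interior to $3v$. There are at most $3^d$ of them. Expanding the calls shows that $\Psi=\Psi(Y)$ is a sum of vectors, each depending on at most $3^dT$ of the independent variables $Y_v$.

We use the Efron–Stein decomposition [25], $\Psi=\sum_{V\subset\mathcal T_l}\Psi_V$. Here $\Psi_V$ depends only on the $Y_v$ with $v\in V$ and has mean zero in each of them. The terms are orthogonal in mean square, and in our case they vanish for $|V|>3^dT$. Let $Y^{(v)}$ be $Y$ with $Y_v$ independently resampled. Then

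$$
\sum_{v\in\mathcal T_l}\mathbb E\|\Psi(Y)-\Psi(Y^{(v)})\|^2=2\sum_V|V|\,\mathbb E\|\Psi_V\|^2\le2\cdot3^dT.
$$

Draw $z$ by choosing $v$ uniformly in $\mathcal T_l$ and then a uniform leaf of $Y_v$. Now run the algorithm on $Y^{(v)}$ in place of $Y$, keeping $z$. The probabilities of an event in two unit vectors differ by at most the distance between the vectors. So the probability in Eq. (8) changes by at most $(2\cdot3^dT/t_l)^{1/2}$.

In the modified experiment the record is independent of $z$, and $z$ is uniform among $t_l2^{K-l}$ cells. A probe set hits at most $Q$ cells, so $\mathbb EX_z\le TQ/(t_l2^{K-l})$. Markov's inequality gives

$$
\frac16\le\sqrt{\frac{2\cdot3^dT}{t_l}}+\frac{48\,T^2Q}{t_K\,t_l\,2^{K-l}}.
$$

One of the two terms is at least $1/12$. Hence

$$
T=\Omega\big(\min\{\nu_l,G_l\}\big),\qquad G_l=\sqrt{\nu_n\nu_l2^{n-l}/Q}. \tag{10}
$$

***Step (9): A small table cannot describe many subtrees.*** Let $b<\infty$ and keep the same conditioning. For a fixed probe set $S$, let $R_v(S)\in[0,1]$ be the fraction of the leaves of $Y_v$ that $S$ hits. These variables are independent, and their sum $R(S)$ has mean at most $Q2^{l-K}$.

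The inequality $e^x\le1+2x$ on $[0,1]$ gives $\mathbb Ee^{R(S)}\le\exp(2Q2^{l-K})$. There are at most $2^b$ probe sets, so by Jensen's inequality

$$
\mathbb E\max_SR(S)\le\ln\sum_S\mathbb Ee^{R(S)}\le b+2Q2^{l-K}.
$$

Given the tree, $z$ is independent of the run on $f_0$, and $S$ hits $z$ with probability $R(S)/t_l$. With Eq. (8) this gives

$$
\frac H6\le\mathbb EX_z\le\frac{T\,(b+2Q2^{l-K})}{t_l}.
$$

Substituting the value of $H$, we obtain

$$
T=\Omega\big(\min\{\sqrt{\nu_n\nu_l/b},\,G_l\}\big). \tag{11}
$$

This bound is trivial for $b=\infty$. Equations (10) and (11) also hold for $K<l\le n$, because their right sides are then within a constant factor of those for $l=K$.

***Step (10): Combining the bounds.*** Put $F_l=\nu_l+\sqrt{\nu_n\nu_l/b}$. Equations (10) and (11) give $T=\Omega(\min\{F_l,G_l\})$ for every $l$. Since $F_n\ge G_n$, there is a first $l$ with $F_l\ge G_l$. For this $l$,

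$$
\Phi\le\sqrt{\nu_n}+F_l+G_l\le\sqrt{\nu_n}+2F_l.
$$

If $l=0$, then $F_0\le2\sqrt{\nu_n}$. If $l>0$, then $F_l\le2F_{l-1}=2\min\{F_{l-1},G_{l-1}\}=O(T)$. In both cases Eq. (9) gives $\Phi=O(T)$. This proves part (ii).

***Step (11): Power laws.*** Let $\nu_k=2^{\alpha k}$ and write $y=2^{n-l}$. Up to a constant factor,

$$
\frac{\Phi}{N^\alpha}=N^{-\alpha/2}+\min_{1\le y\le N}\max\Big\{y^{-\alpha},\ \frac{y^{-\alpha/2}}{\sqrt b},\ \frac{y^{(1-\alpha)/2}}{\sqrt Q}\Big\}.
$$

The first two entries decrease with $y$, and the third does not. The larger of the first two meets the third at $y^*=\max\{Q^{1/(1+\alpha)},Q/b\}$. Their common value there is

$$
\max\big\{Q^{-\alpha/(1+\alpha)},\ (Q^\alpha b^{1-\alpha})^{-1/2}\big\}.
$$

If $y^*\le N$, this is the minimum. If $y^*>N$, both this value and the value at $y=N$ are at most $N^{-\alpha/2}$. Equation (2) follows in either case.

---

[1] D. J. Wales and H. A. Scheraga, Science **285**, 1368 (1999).

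[2] P. Serra, A. F. Stanton and S. Kais, Phys. Rev. E **55**, 1162 (1997).

[3] L. K. Grover, Phys. Rev. Lett. **79**, 325 (1997).

[4] C. Dürr and P. Høyer, arXiv:quant-ph/9607014.

[5] W. P. Baritompa, D. W. Bulger and G. R. Wood, SIAM J. Optim. **15**, 1170 (2005).

[6] M. Goćwin, arXiv:quant-ph/0507060.

[7] J. Zhu, Z. Huang and S. Kais, *Simulated Quantum Computation of Global Minima*, arXiv:0906.2375.

[8] A. Montanaro, arXiv:1509.02374.

[9] A. Montanaro, arXiv:1906.10375.

[10] S. Chakrabarti, P. Minssen, R. Yalovetzky and M. Pistoia, arXiv:2210.03210.

[11] C.-M. Alexandru, E. Bridgett-Tomkinson, N. Linden, J. MacManus, A. Montanaro and H. Morris, arXiv:2004.06521.

[12] V. Dunjko, Y. Ge and J. I. Cirac, Phys. Rev. Lett. **121**, 250501 (2018).

[13] M. Rennela, S. Brand, A. Laarman and V. Dunjko, arXiv:2007.07040.

[14] A. Papageorgiou and J. F. Traub, arXiv:quant-ph/0512082.

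[15] H. Woźniakowski, arXiv:quant-ph/0601196.

[16] R. Munos, in *Advances in Neural Information Processing Systems* **24** (2011).

[17] F. Bachoc, T. Cesari and S. Gerchinovitz, in *Advances in Neural Information Processing Systems* **34** (2021).

[18] C. H. Bennett, E. Bernstein, G. Brassard and U. Vazirani, SIAM J. Comput. **26**, 1510 (1997).

[19] S. P. Jordan, Phys. Rev. Lett. **95**, 050501 (2005).

[20] A. Belovs, arXiv:1302.3143.

[21] M. Jarret and K. Wan, Phys. Rev. A **97**, 022337 (2018).

[22] S. Piddock, arXiv:1912.04196.

[23] R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf, arXiv:quant-ph/9802049.

[24] Y. Shi, Inf. Process. Lett. **75**, 79 (2000).

[25] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981).
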